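\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\fr}{{\mathfrak R}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\operatorname{\mathsf{RHom}}}
\newcommand{\cone}{\operatorname{\mathsf{cone}}}
\newcommand{\HH}{\operatorname{\mathsf{HH}}}
\newcommand{\HC}{\operatorname{\mathsf{HC}}}
\newcommand{\ten}{\otimes}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark*}{Remark}

\title{Recollements from reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ca$ be a smooth dg category over a field and let $c\in\HH_0(\ca)$.
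Two copies of $\ca$ can be glued along $c$, and the derived category of the
result is the middle term of a recollement whose left term is the derived
category of the deformed $2$-Calabi--Yau completion of $\ca$. We show that
this recollement is unchanged when $c$ is reflected in a finite-dimensional
exceptional object. For quivers we recover the reflection theorem of
Crawley-Boevey and Holland. For a class of finite-dimensional algebras we
prove a converse: the recollement determines an irrational $c$ up to a scalar
and an isometry of the symmetrized Euler form. For the projective plane the two
results together classify these recollements, for irrational $c$, by the orbits
of $\mathrm{PGL}_2(\mathbb Z)$.
\end{abstract}

\maketitle

A \emph{recollement} \cite{BBD} presents a triangulated category as glued from
two others, its left term and its right term. Derived categories supply many
examples. If $\ck$ is a set of compact objects in the derived category of a dg
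category $\cc$, viewed as a dg category itself, then there is a recollement
\[\xymatrix{\cd(\cc/\ck)\ar[rr]&&\cd\cc\ar[rr]\ar@/^14pt/[ll]\ar@/_14pt/[ll]
&&\cd\ck,\ar@/^14pt/[ll]\ar@/_14pt/[ll]}\]
where $\cc/\ck$ is the dg quotient, see \cite{NS}. Yang \cite{Yang} obtained
the recollements of generalized tilting theory and of Koszul duality in this
way, and identified their left terms with cluster categories and with stable
module categories. Once such a recollement has been constructed from some data,
one wants to know when different data give the same recollement.

For Ginzburg dg algebras, mutation of the quiver with potential does not change
the derived category \cite{KY}. Keller \cite{Keller11} placed this result in
the setting of deformed Calabi--Yau completions of smooth dg categories. In
dimension $2$ the deformation parameter is a class $c\in\HH_0(\ca)$. If $\ca$ is
a path algebra, the completion is the dg version of a deformed preprojective
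algebra, and Crawley-Boevey and Holland \cite{CBH} showed that the Morita class
of the latter is constant on the Weyl orbit of $c$; see also \cite{CBK}. This
symmetry does not come from autoequivalences of $\cd\ca$.

This paper shows that the symmetry exists for every smooth dg category, and
that it lifts from the completion to a whole recollement
(Theorem~\ref{t:reflection}). The middle term is smooth, and it is proper when
$\ca$ is. So one gets derived equivalences between finite-dimensional algebras
(Corollary~\ref{c:cubic}) as well as the theorem of Crawley-Boevey and Holland
(Corollary~\ref{c:cbh}). We then recover $c$ from the recollement
(Theorem~\ref{t:period}), which for the projective plane gives a
classification (Corollary~\ref{c:plane}). The results fall short of a
classification in general, because the Weyl group may be much smaller than the
isometry group that appears in Theorem~\ref{t:period}. They also do not decide
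any of the standing conjectures on recollements of finite-dimensional algebras.

\section{The main result}

Let $k$ be a field and $D=\Hom_k(?,k)$. All dg categories are small and
$k$-linear, and modules are right modules. A \emph{Morita functor} is a dg
functor which induces an equivalence of derived categories, and $\Sigma$ is the
suspension.

We shall attach cells to dg categories. Let $u,v\colon\cs\to\cg$ be dg
functors, let $N$ be a cofibrant $\cs$-bimodule and let
$\varphi\colon N\to\cg(u?,v?)$ be a closed morphism of degree $0$. Write
$\cg\langle\varphi\rangle$ for the tensor category over $\cg$ of
$\cg\ten_\cs\Sigma N\ten_\cs\cg$, with the differential twisted by $\varphi$.
This construction has the following properties.
\begin{itemize}
\item[(a)] Up to quasi-equivalence it depends only on the class of $\varphi$
in the derived category of bimodules.
\item[(b)] A Morita functor $\cg\to\cg'$ induces a Morita functor
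$\cg\langle\varphi\rangle\to\cg'\langle\varphi\rangle$.
\item[(c)] It commutes with inverting closed morphisms of $\cg$.
\end{itemize}
Indeed, a homotopy between two choices of $\varphi$ gives a change of
generators. Independence of the cofibrant model and (b) follow by filtering by
the number of factors $N$. Finally, attaching cells and inverting morphisms are
both homotopy pushouts, which gives (c).

Let $\ca$ be a smooth dg category, and let $\Theta_\ca$ be a cofibrant model of
$\RHom_{\ca^e}(\ca,\ca^e)$. For every bimodule $M$ we have
\begin{equation}\label{e:theta}
\Hom_{\cd(\ca^e)}(\Theta_\ca,M)=\HH_0(\ca,M).
\end{equation}
Thus cells can be attached along Hochschild classes. A closed element
$\gamma\in M(X,X)$ of degree $0$ has a class $[\gamma]\in\HH_0(\ca,M)$. For
$X\in\per\ca$ we write $[X]\in\HH_0(\ca)$ for the class of its identity.

Let $I$ be the path category of the quiver $0\to1$. The dg category $\ca\ten I$
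has objects $X_0$, $X_1$ and a morphism $f_X\colon X_0\to X_1$ for each
$X\in\ca$. The $f_X$ define an isomorphism $f$ from $\ca$ to the bimodule of
morphisms from layer $0$ to layer $1$. For $c\in\HH_0(\ca)$ put
\[\Pi(\ca,c)=\ca\langle c\rangle,\qquad
\cc(\ca,c)=(\ca\ten I)\langle fc\rangle .\]
The first is Keller's deformed $2$-Calabi--Yau completion \cite{Keller11}. The
second consists of two copies of $\ca$ glued along the cone of
$c\colon\Theta_\ca\to\ca$. Let $\ck\subset\per\cc(\ca,c)$ be the thick
subcategory generated by the cones of the $f_X$. Inverting the $f_X$ in
$\ca\ten I$ gives $\ca$. So by (c) we have a recollement
\[\fr(\ca,c):\qquad
\xymatrix{\cd\Pi(\ca,c)\ar[rr]&&\cd\cc(\ca,c)\ar[rr]\ar@/^14pt/[ll]\ar@/_14pt/[ll]
&&\cd\ck.\ar@/^14pt/[ll]\ar@/_14pt/[ll]}\]
We call two such recollements \emph{equivalent} if their middle dg categories
are connected by a zigzag of Morita functors under which the subcategories
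$\ck$ correspond. The left terms are then Morita equivalent too. A Morita
functor $\ca\to\ca'$ identifies the bimodules $\Theta$ and the groups $\HH_0$
\cite[Section 3]{Keller11}, so by (b) it gives equivalent recollements.
Rescaling $\Theta_\ca$ shows that $c$ may also be multiplied by an element of
$k^\times$.

Let $E\in\per\ca$ be a \emph{finite-dimensional exceptional object}. This means
that $\RHom(E,E)=k$ and that $\RHom(X,E)$ has finite-dimensional total
cohomology for all $X\in\ca$. Since $\ca$ is smooth, the left module $DE$ is
perfect. Put $E'=\RHom_{\ca^{op}}(DE,\ca)\in\per\ca$, so that
\begin{equation}\label{e:dual}
\RHom(E',Z)\cong D\RHom(Z,E)\qquad(Z\in\per\ca).
\end{equation}
The functor $D\RHom(?,E)$ induces a linear form $\langle?,E\rangle$ on
$\HH_0(\ca)$. It takes the value $1$ on both $[E]$ and $[E']$. Therefore
\[s_E(c)=c-\langle c,E\rangle\,([E]+[E'])\]
is a reflection of $\HH_0(\ca)$. The \emph{Weyl group} $W$ of $\ca$ is the group
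generated by all these reflections.

\begin{theorem}\label{t:reflection}
Let $\ca$ be a smooth dg category, $c\in\HH_0(\ca)$ and $w\in W$. Then the
recollements $\fr(\ca,c)$ and $\fr(\ca,wc)$ are equivalent.
\end{theorem}

\begin{proof}
We may assume that $w=s_E$. Put $\lambda=\langle c,E\rangle$. If $\lambda=0$
then $s_E(c)=c$, so assume $\lambda\neq0$. We shall find a model of
$\cc(\ca,c)$ in which two objects play symmetric roles, and then exchange them.

\smallskip\noindent\emph{Step 1: a triangular form of $\ca$.}
By \eqref{e:dual} there is a morphism $E'\to E$ which spans $\RHom(E',E)=k$.
Complete it to a triangle
\[E'\longrightarrow E\stackrel{i}{\longrightarrow}U\longrightarrow\Sigma E'.\]
Then $U$ lies in ${}^\perp E=\{X\in\per\ca\mid\RHom(X,E)=0\}$. For
$X\in{}^\perp E$ we have $\RHom(E',X)=0$, so $i$ induces an isomorphism
$\RHom(U,X)\cong\RHom(E,X)$. Moreover ${}^\perp E$ and $E$ generate $\per\ca$,
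because the fibre of $Z\to D\RHom(Z,E)\ten E$ lies in ${}^\perp E$ for every
$Z\in\per\ca$.

Choose a full dg subcategory $\cb$ of ${}^\perp E$ which generates it and
contains $U$. It is Morita equivalent to the quotient of $\ca$ by $E$, hence
smooth \cite[Section 3]{Keller11}. Up to a Morita functor, we may assume that
$\ca$ is obtained from $\cb$ by adding an object $E$ and freely adjoining one
closed morphism $i\colon E\to U$. Now
$\HH_0(\ca)=\HH_0(\cb)\oplus k[E]$, and $\langle?,E\rangle$ is the second
coordinate. Since $[E']=[E]-[U]$, we have
\begin{equation}\label{e:coord}
c=b+\lambda[E],\qquad s_E(c)=(b+\lambda[U])-\lambda[E]
\end{equation}
for some $b\in\HH_0(\cb)$.

\smallskip\noindent\emph{Step 2: the cells of $\cc(\ca,c)$.}
Let $\cg_1$ be obtained from $\cb\ten I$ by adding objects $E_0$, $E_1$ and
freely adjoining closed morphisms $i_0\colon E_0\to U_0$,
$i_1\colon E_1\to U_1$, $g\colon E_0\to E_1$, and a morphism
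$h_0\colon E_0\to U_1$ with
\[dh_0=f_Ui_0-i_1g.\]
The functor $\cg_1\to\ca\ten I$ given by $g\mapsto f_E$, $h_0\mapsto0$ is a
quasi-equivalence. Indeed, it changes only the complexes $\cg_1(E_0,X_1)$ for
$X\in\cb$, and on these it is surjective with acyclic kernel
$\cb(U,X)h_0\oplus\cb(U,X)dh_0$.

Let $\cs$ be the disjoint union of $\cb$ and the object $E$. There is an exact
sequence of $\ca$-bimodules
\[0\longrightarrow F\longrightarrow\ca\ten_\cs\ca\longrightarrow\ca
\longrightarrow0,\]
where $F$ is free on one generator from $E$ to $U$, which is sent to
$i\ten1_E-1_U\ten i$. Dualizing gives a triangle
\[\Theta_\ca\longrightarrow\ca\ten_\cs\Theta_\cs\ten_\cs\ca\longrightarrow F'
\longrightarrow\Sigma\Theta_\ca ,\]
where $F'$ is free on one generator $p$ from $U$ to $E$. Under
\eqref{e:theta}, composition with the first map is the natural map
$\HH_0(\cs,?)\to\HH_0(\ca,?)$. The second map is, up to a common sign, the
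class
\[([ip],\,-pi)\in\HH_0(\cb,F')\oplus H^0F'(E,E)=\HH_0(\cs,F').\]
The class $fc$ comes from the pair $(fb,\lambda g)$. Hence, after changing the
sign of $p$ if necessary, $\cc(\ca,c)$ is quasi-equivalent to the dg category
obtained from $\cg_1$ by
\begin{itemize}
\item adjoining a closed morphism $p\colon U_0\to E_1$,
\item adjoining a morphism $t\colon E_0\to E_1$ with $dt=\lambda g-pi_0$,
\item attaching $\Theta_\cb$ along $fb+[i_1p]$.
\end{itemize}

Put $V=E_1$, $j=i_1$ and $q=\lambda^{-1}p$. Let $\cg_2$ be obtained from
$\cb\ten I$ by adding $E_0$, $V$ and freely adjoining $i_0$, $q$, $j$ and $h_0$,
now with
\[dh_0=(f_U-jq)\,i_0.\]
Since $\lambda\neq0$, we can use $dt$ as a generator in place of $g$ and cancel
it against $t$. That is, the functor $t\mapsto0$, $g\mapsto qi_0$ to $\cg_2$ is
a quasi-equivalence. By (b) we obtain
\[\cc(\ca,c)\simeq\cg_2\langle fb+\lambda[jq]\rangle,\]
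and $f_E$ corresponds to $qi_0$.

\smallskip\noindent\emph{Step 3: a symmetric model.}
Let $\cg$ be obtained from $\cb\ten I$ by adding objects $V$, $V'$ and freely
adjoining closed morphisms
\[U_0\stackrel{q}{\longrightarrow}V\stackrel{j}{\longrightarrow}U_1,\qquad
U_0\stackrel{q'}{\longrightarrow}V'\stackrel{j'}{\longrightarrow}U_1,\]
and a morphism $h\colon U_0\to U_1$ with $dh=f_U-jq-j'q'$. Define a dg functor
from $\cg$ to the pretriangulated hull of $\cg_2$ as follows. It is the identity
on $\cb\ten I$, $V$, $q$ and $j$. It sends $V'$ to $C=\cone(i_0)$, $q'$ to the
canonical morphism $U_0\to C$, $j'$ to the closed morphism $C\to U_1$ determined
by $f_U-jq$ and $h_0$, and $h$ to $0$.

We claim that this is a Morita functor. Its image generates, since $E_0$ is the
fibre of $U_0\to C$. It remains to compare morphism complexes. Let $X,Y\in\cb$
and $P=\cb(U,Y)\ten\cb(X,U)$.
\begin{itemize}
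\item We have $\cg_2(X_0,Y_1)=\cb(X,Y)\oplus Pjq$. The complex $\cg(X_0,Y_1)$
maps onto it with acyclic kernel $Ph\oplus P\,dh$.
\item No other object of $\cg_2$ maps to $E_0$. So $\Hom(X_0,C)=q'\cb(X,U)$,
and there are no morphisms from $V$ or $Y_1$ to $C$.
\item Composition with $i_0$ gives isomorphisms
$\cg_2(U_0,X_0)\to\cg_2(E_0,X_0)$ and $\cg_2(U_0,V)\to\cg_2(E_0,V)$. So
$\Hom(C,X_0)$ and $\Hom(C,V)$ are acyclic. It follows that
$\Hom(C,C)\simeq\Hom(C,\Sigma E_0)=k$.
\item The map $\cg_2(U_0,Y_1)\to\cg_2(E_0,Y_1)$ is injective with cokernel
$\cb(U,Y)h_0$. So $\cb(U,Y)j'\to\Hom(C,Y_1)$ is a quasi-isomorphism.
\end{itemize}
The other complexes are unchanged, and the claim follows. By (b), the dg
category $\cc(\ca,c)$ is Morita equivalent to
\[\Gamma(b,\lambda)=\cg\langle fb+\lambda[jq]\rangle .\]
Since $E_0$ is the fibre of $q'$, the cone of $qi_0$ is isomorphic to the cone
of $(q,q')\colon U_0\to V\oplus V'$. Thus $\ck$ corresponds to the thick
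subcategory generated by this cone and the cones of the $f_X$, $X\in\cb$.

\smallskip\noindent\emph{Step 4: the reflection.}
The dg category $\cg$ has an involution which exchanges $(V,q,j)$ with
$(V',q',j')$ and fixes $\cb\ten I$ and $h$. It preserves the generators of $\ck$
just listed. Because of $h$, we have $[jq]+[j'q']=f[U]$ in Hochschild homology.
So the involution takes the attaching class $fb+\lambda[jq]$ to
\[fb+\lambda[j'q']=f(b+\lambda[U])-\lambda[jq].\]
By (a), $\Gamma(b,\lambda)$ is quasi-equivalent to
$\Gamma(b+\lambda[U],-\lambda)$. By \eqref{e:coord} and Steps 2 and 3, the
latter is a model of $\cc(\ca,s_Ec)$, and the subcategories $\ck$ correspond.
\end{proof}

Let $Q$ be a finite quiver. We regard $\lambda\in k^{Q_0}$ as the class
$\sum\lambda_x[x]$ in $\HH_0(kQ)$. If there is no loop at $x$, then the simple
module at $x$ is exceptional. Its projective resolution and the one of its dual
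show that the associated reflection is the usual one,
\[s_x(\lambda)_y=\lambda_y-(\varepsilon_x,\varepsilon_y)\lambda_x ,\]
where $(?,?)$ is the symmetrized Euler form of $Q$. The algebra
$H^0\Pi(kQ,\lambda)$ is the deformed preprojective algebra $\Pi^\lambda(Q)$.

\begin{corollary}[\cite{CBH}]\label{c:cbh}
If there is no loop at $x$, then $\Pi^\lambda(Q)$ and $\Pi^{s_x\lambda}(Q)$ are
Morita equivalent.
\end{corollary}

\begin{proof}
Assume $\lambda_x\neq0$. These algebras do not depend on the orientation of $Q$,
so we may assume that no arrow ends at $x$. In Step 1 take $E=x$, and let $\cb$
be the additive hull of the path category on the other vertices. Then $U$ is the
sum of the targets of the arrows starting at $x$. The equivalence of the theorem
is the identity on $\cb$. In the quotient by $\ck$ the morphism $(q,q')$ is
invertible, so $E$ is a direct summand of $U$, both for $\lambda$ and for
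$s_x\lambda$. Hence the equivalence of the left terms preserves the direct
summands of finitely generated free modules. Now take $H^0$.
\end{proof}

Next suppose that $Q$ is connected, has at least two arrows, and that every
vertex is a source or a sink. Form a quiver with two vertices $x_0$, $x_1$ for
each vertex $x$ of $Q$, and three arrows
\[x_0\stackrel{a_0}{\longrightarrow}y_0\stackrel{a^*}{\longrightarrow}x_1
\stackrel{a_1}{\longrightarrow}y_1\]
for each arrow $a\colon x\to y$. For $\lambda\in(k^\times)^{Q_0}$, let
$A_\lambda$ be its path algebra modulo the cubic relations
\[r_a=\lambda_y^{-1}\sum_{b\colon?\to y}b_1b^*a_0
+\lambda_x^{-1}\sum_{b\colon x\to?}a_1b^*b_0\qquad(a\colon x\to y).\]
This is a finite-dimensional algebra.

\begin{corollary}\label{c:cubic}
If $\lambda,\mu\in(k^\times)^{Q_0}$ lie in the same orbit of the Weyl group of
$Q$, then $A_\lambda$ and $A_\mu$ are derived equivalent. If $k$ has
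characteristic $0$ and $Q$ is the Kronecker quiver with $m\geq2$ arrows, this
gives infinitely many pairwise non-isomorphic derived equivalent algebras of the
same dimension.
\end{corollary}

\begin{proof}
Carry out Step 2 with $\cs$ the set of vertices of $Q$. It shows that
$\cc(kQ,\lambda)$ is quasi-equivalent to the dg path category on the arrows
$a_0,a^*,a_1$ and further generators $g_x$, $t_x$, $h_a$. For a source $x$, a
sink $y$ and $a\colon x\to y$, the differentials are
\[dh_a=g_ya_0-a_1g_x,\qquad
dt_x=\lambda_xg_x-\sum_{b\colon x\to?}b^*b_0,\qquad
dt_y=\lambda_yg_y+\sum_{b\colon?\to y}b_1b^*.\]
After cancelling all pairs $(t_x,g_x)$ we are left with $dh_a=-r_a$.

Every arrow $a$ shares a vertex with another arrow $b$. Then one of the paths
$b_1b^*a_0$ and $a_1b^*b_0$ occurs in $r_a$ and in no other relation. So the
$r_a$ are linearly independent. The $h_a$ cannot be composed with any arrow, and
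therefore the dg algebra is quasi-isomorphic to $A_\lambda$. The first assertion
now follows from Theorem~\ref{t:reflection}.

For the Kronecker quiver with source $x$ and sink $y$, put
$\tau=\lambda_x/\lambda_y$. Up to a scalar, the coefficients of the relations
form the tensor
\[T_{pqrs}=\tau\,\delta_{pq}\delta_{rs}+\delta_{ps}\delta_{qr}
\qquad(1\leq p,q,r,s\leq m),\]
where $p,q,r$ index the three layers of arrows and $s$ indexes the relations.
Its orbit under $\mathrm{GL}_m(k)^4$ is an invariant of the algebra. The square
matrices obtained by grouping the indices as $(pq|rs)$ and as $(ps|qr)$ have
determinants $\pm(1+m\tau)$ and $\tau^{m^2-1}(\tau+m)$. These do not vanish
simultaneously, and the group multiplies both by the same factor. So each
isomorphism class of algebras occurs for only finitely many $\tau$.

The orbit of $(1,1)$ contains, up to order, the pairs $(-n_l,n_{l+1})$, where
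$n_0=1$, $n_1=m+1$ and $n_{l+1}=mn_l-n_{l-1}$. The integers $n_l$ increase
strictly, and consecutive ones are coprime. So these pairs give infinitely many
values of $\tau$.
\end{proof}

\begin{remark*}
\begin{itemize}
\item[a)] In the left term, Step 4 exchanges the image and the kernel of an
idempotent of $U$. This is the mechanism of \cite{CBH}. What is added here is
that it works for an arbitrary exceptional object, and that it works before the
$f_X$ are inverted.
\item[b)] The relations $r_a$ are of the kind that define the quiver Heisenberg
algebras of Herschend and Minamoto \cite{HM}. For the Kronecker quiver with two
arrows, the algebras $A_\lambda$ are of the type attached to noncommutative
quadrics, where such reflections are known \cite{VdB}.
\item[c)] The cone of $c\colon\Theta_\ca\to\ca$ is studied by Minamoto
\cite{Minamoto} in connection with universal Auslander--Reiten triangles. The
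gluing of two copies of $\ca$ is modelled on Seidel's suspension of Lefschetz
fibrations \cite{Seidel}.
\end{itemize}
\end{remark*}

\section{The parameter}

In this section $k$ has characteristic $0$, and $A$ is a split
finite-dimensional $k$-algebra of finite global dimension with centre $k$. Its
Hochschild homology is concentrated in degree $0$, where it equals
$K_0(A)\ten k$ \cite{Keller98}. The Euler form $\chi$ is unimodular, and
tensoring with $\Theta=\Theta_A$ is inverse to the Serre functor $S$.

Let $N$ be the lattice $K_0(A)$ with the form $(u,v)=\chi(u,v)+\chi(v,u)$, and
let $O(N)$ be its isometry group. We identify $c\in\HH_0(A)$ with the linear form
$\chi(c,?)\colon N\to k$. By \eqref{e:dual}, the reflection $s_E$ is then dual to
$v\mapsto v-(v,E)E$. So $W$ is a subgroup of $O(N)$. We call $c$
\emph{irrational} if it is not a scalar multiple of an element of $K_0(A)$.

We shall assume that
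\begin{equation}\label{e:cond}
\Hom_{\cd(A^e)}\bigl(A,(\Sigma\Theta)^{\ten_Am}\bigr)=0\qquad
\text{for all }m\geq1 .
\end{equation}
This holds if $A$ is $d$-representation infinite in the sense of \cite{HIO} for
some $d\geq2$. Indeed, the $m$-th tensor power of $\Sigma\Theta$ is then
concentrated in the positive degree $m(d-1)$.

\begin{theorem}\label{t:period}
Assume \eqref{e:cond}, and let $c,c'\in\HH_0(A)$ with $c$ irrational. Then
\[c'\in k^\times Wc\quad\Longrightarrow\quad
\fr(A,c)\text{ and }\fr(A,c')\text{ are equivalent}\quad\Longrightarrow\quad
c'\in k^\times O(N)c .\]
\end{theorem}

\begin{proof}
The first implication is Theorem~\ref{t:reflection}. For the second, we begin by
showing that for every $c$
\begin{equation}\label{e:kernel}
\ker\bigl(K_0(A)\ten k\longrightarrow\HC_0(\Pi(A,c))\bigr)=kc ,
\end{equation}
where $\HC$ is cyclic homology.

Put $M=\Sigma\Theta$. Filter the cyclic complex of $\Pi(A,c)$ by the number of
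factors $M$. This gives an exhaustive filtration $F_0\subset F_1\subset\cdots$,
where $F_0$ is the cyclic complex of $A$, so that $H_0(F_0)=K_0(A)\ten k$. The
quotient $F_n/F_{n-1}$ is the weight $n$ part of the cyclic complex of the
tensor algebra $T_A(M)$. In characteristic $0$, its homology is the space of
coinvariants of $\HH_*(A,M^{\ten_An})$ under the cyclic group of order $n$, see
for example \cite{Kaledin}. Since $\Theta$ is dual to $A$,
\[\HH_1(A,M^{\ten_An})=\Hom_{\cd(A^e)}(A,M^{\ten_A(n-1)}).\]
By \eqref{e:cond} this vanishes for $n\geq2$. So $H_0(F_1)$ embeds in
$\HC_0(\Pi(A,c))$. For $n=1$ it is the centre $k$ of $A$, and the connecting map
$\HH_0(A,\Theta)\to\HH_0(A)$ is induced by $c\colon\Theta\to A$. This map sends
the canonical generator to $c$, which proves \eqref{e:kernel}.

The Grothendieck group $K$ of $\cc(A,c)$ consists of the sums $u_0+v_1$ with
$u,v\in K_0(A)$. Its Euler form does not depend on $c$. It equals $\chi$ on each
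of the two summands, and
\[\chi(u_1,v_0)=0,\qquad\chi(u_0,v_1)=\chi(u,v)-\chi(u,S^{-1}v).\]
Let $L=\{u_1-u_0\mid u\in K_0(A)\}$, so that $K/L=K_0(A)$. From
\[\chi(x_1-x_0,\,u_0+v_1)=\chi(x,S^{-1}v-u)\]
we see that the right orthogonal $L^\perp$ of $L$ consists of the elements
$z_v=(S^{-1}v)_0+v_1$. We have
\[\chi(x_0,z_v)=\chi(x_1,z_v)=\chi(x,v),\qquad
\chi(z_u,z_v)=\chi(S^{-1}u+u,v)=(u,v).\]
Thus $L^\perp$ is isometric to $N$, and the pairing of $K/L$ with $L^\perp$ is
$\chi$.

Let $Z_c$ be the kernel of the Chern character
$K\ten k\to\HC_0(\Pi(A,c))$. By \eqref{e:kernel}, it is the inverse image of
$kc$ in $K\ten k$. An equivalence of $\fr(A,c)$ with $\fr(A,c')$ induces an
automorphism $\Phi$ of $K$ which preserves the Euler form and takes $Z_c$ to
$Z_{c'}$. Since $c$ is irrational, $Z_c\cap K=L$. So $Z_{c'}\cap K=\Phi(L)$.
This group contains $L$ and has the same rank, and $K/L$ is torsion free. Hence
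$\Phi(L)=L$. It follows that $\Phi$ restricts to an isometry of $L^\perp=N$, and
that the dual automorphism of $K/L$ takes $kc$ to $kc'$.
\end{proof}

The recollement $\fr(A,c)$ has an \emph{opposite}, obtained by passing to the
opposite of the middle dg category. Since $I^{op}\cong I$, the opposite is
$\fr(A^{op},c)$, where $\HH_0(A^{op})$ is identified with $\HH_0(A)$.

\begin{corollary}\label{c:plane}
Let $A$ be the Beilinson algebra of the projective plane. Then
$O(N)/\{\pm1\}\cong\mathrm{PGL}_2(\mathbb Z)$. For $c$ irrational, $\fr(A,c')$ is
equivalent to $\fr(A,c)$ or to its opposite if and only if
$c'\in k^\times O(N)c$.
\end{corollary}

\begin{proof}
The algebra $A$ is $2$-representation infinite \cite{HIO}, so \eqref{e:cond}
holds. Let $e_n$ be the class of $\mathcal O(n)$. Then
\[(e_m,e_n)=(m-n)^2+2,\qquad e_{n+3}=3e_{n+2}-3e_{n+1}+e_n .\]
The form has signature $(1,2)$, so $O(N)/\{\pm1\}$ is a discrete group of
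isometries of the hyperbolic plane.

Let $s\in W$ be the reflection in $e_0$, and let $T$ be the isometry
$e_n\mapsto e_{n+1}$, given by tensoring with $\mathcal O(1)$. Then $-s$ is a
half-turn and $T$ is parabolic. In the basis $e_{-2},e_{-1},e_0$ we have
\[sT=\begin{pmatrix}0&0&1\\1&0&-3\\-3&-1&0\end{pmatrix}.\]
This matrix has characteristic polynomial $X^3+1$, so $-sT$ is a rotation of
order $3$. Therefore $G=\langle-s,T\rangle$ is the $(2,3,\infty)$ triangle group
$\mathrm{PSL}_2(\mathbb Z)$. It has the smallest covolume among the non-cocompact
Fuchsian groups. Hence it is the whole orientation preserving subgroup of
$O(N)/\{\pm1\}$. The isometry $e_n\mapsto e_{-n}$ conjugates $T$ to $T^{-1}$,
so it reverses the orientation. This proves the first assertion.

The equivalence class of $\fr(A,c)$ is preserved by $s$
(Theorem~\ref{t:reflection}), by $T$ (Morita invariance) and by scalars. So it
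is constant on $k^\times Gc$. Dualizing vector bundles identifies $\per A^{op}$
with $\per A$, and hence identifies the opposite of $\fr(A,c)$ with
$\fr(A,c^\vee)$, where $e_n^\vee=e_{-n}$. By Serre duality,
\[\chi(c^\vee,v)=\chi(v^\vee,c)=\chi(c,T^{-3}v^\vee).\]
So $c^\vee$ is the image of $c$ under an orientation reversing isometry, and
\[k^\times O(N)c=k^\times Gc\ \cup\ k^\times Gc^\vee .\]
This proves the `if' part. The `only if' part is Theorem~\ref{t:period},
applied to $c$ and to $c^\vee$.
\end{proof}

\begin{remark*}
The idea of reading off a deformation parameter from the trace map on $K_0$
goes back to the Morita classification by Hodges \cite{Hodges} of the primitive
quotients of $U(\mathfrak{sl}_2)$. Whenever $W$ has finite index in $O(N)$,
Theorem~\ref{t:period} classifies the recollements with irrational parameter up
to a finite ambiguity. In general we do not know which isometries of $N$ are
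induced by equivalences.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative
deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998),
605--635.

\bibitem{CBK} W.~Crawley-Boevey and Y.~Kimura, \emph{On deformed preprojective
algebras}, arXiv:2108.00795.

\bibitem{HIO} M.~Herschend, O.~Iyama and S.~Oppermann,
\emph{$n$-representation infinite algebras}, Adv. Math. \textbf{252} (2014),
292--342.

\bibitem{HM} M.~Herschend and H.~Minamoto, \emph{Quiver Heisenberg algebras: a
cubic analogue of preprojective algebras}, preprint, 2024.

\bibitem{Hodges} T.~J.~Hodges, \emph{Morita equivalence of primitive factors of
$U(sl(2))$}, Contemp. Math. \textbf{139} (1992), 175--179.

\bibitem{Kaledin} D.~Kaledin, \emph{Trace theories and localization}, Contemp.
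Math. \textbf{643} (2015), 227--262.

\bibitem{Keller98} B.~Keller, \emph{Invariance and localization for cyclic
homology of DG algebras}, J. Pure Appl. Algebra \textbf{123} (1998), 223--273.

\bibitem{Keller11} B.~Keller, \emph{Deformed Calabi--Yau completions}, with an
appendix by M.~Van den Bergh, J. Reine Angew. Math. \textbf{654} (2011),
125--180.

\bibitem{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from mutations of
quivers with potential}, Adv. Math. \textbf{226} (2011), 2118--2168.

\bibitem{Minamoto} H.~Minamoto, \emph{Serre duality, Mukai pairing and universal
Auslander--Reiten triangle}, arXiv:2602.19026.

\bibitem{NS} P.~Nicol\'as and M.~Saor\'{\i}n, \emph{Parametrizing recollement
data for triangulated categories}, J. Algebra \textbf{322} (2009), 1220--1250.

\bibitem{Seidel} P.~Seidel, \emph{Suspending Lefschetz fibrations, with an
application to local mirror symmetry}, Comm. Math. Phys. \textbf{297} (2010),
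515--528.

\bibitem{VdB} M.~Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res.
Not. (2011), 3983--4026.

\bibitem{Yang} D.~Yang, \emph{Recollements from generalized tilting}, Proc.
Amer. Math. Soc. \textbf{140} (2012), 83--91.

\end{thebibliography}

\end{document}
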